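\documentclass[10pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{microtype,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainthm}{Theorem}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\Pol}{\operatorname{Pol}}
\setlist[enumerate]{label=(\alph*),leftmargin=2.2em,itemsep=3pt}
\title[Hodge--Riemann relations and sequential positivity]{An elementary proof of the Hodge--Riemann relations for sequentially positive forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
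E.~Li proved that the hyperbolicity cone of an almost-good product of real $(1,1)$-forms is the polarizing cone of its exterior algebra quotient, and that such products are strongly positive. We give a short proof that uses only G\aa rding's theorem, the classical Hodge--Riemann relations and linear algebra. Good prefixes are handled by the concavity of a Schur complement along Li's rank deformation. Boundary factors are handled by a convexity inequality for primitive representatives. Neither the descent lemma of Cattani, Kaplan and Schmid nor the decomposition theorem for Lefschetz modules is needed.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix a complex vector space $V$ of dimension $d$ and a positive $(1,1)$-form $\omega$ on it. We put $\Lambda^{p,q}=\Lambda^{p,q}V^*$, omit wedge signs, and write a form of top degree as $\xi=(*\xi)\,\omega^d/d!$. A real $(d-n,d-n)$-form $\Omega$ is said to have \emph{weight} $n$. For $p+q=n$ it defines the Hermitian form
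\begin{equation}\label{eq:Q}
 Q_\Omega(\alpha,\beta)=(\ii)^{p-q}(-1)^{n(n-1)/2}*(\Omega\alpha\bar\beta),
 \qquad \alpha,\beta\in\Lambda^{p,q},
\end{equation}
and we abbreviate $Q_\Omega(\alpha,\alpha)$ to $Q_\Omega(\alpha)$. Given a real $(1,1)$-form $\lambda$, the elements of
\[
 P^{p,q}(\Omega,\lambda)=\{\alpha\in\Lambda^{p,q}:\Omega\lambda\alpha=0\}
\]
are called \emph{primitive} for $(\Omega,\lambda)$. The classical Hodge--Riemann relations \cite[Section~1.2]{huybrechts} say that $Q_{\omega^{d-n}}$ is nondegenerate on $\Lambda^{p,q}$ and positive definite on $P^{p,q}(\omega^{d-n},\omega)$. Timorin \cite{timorin} extended them to products of different positive forms. Li \cite{li} has shown that the factors can be taken from much larger cones, which contain indefinite forms. Our purpose is to give a simpler proof of that result.

\subsection{Sequential positivity and polarization}
For $\Theta$ of weight $n$, let $P_\Theta(A)=*(\Theta A^n)$, a polynomial on the space of real $(1,1)$-forms. Let $\Gamma_\Theta$ be the component of $\{P_\Theta\ne0\}$ that contains $\omega$. A \emph{prefix} is a tuple $(\eta_1,\dots,\eta_r)$ of real $(1,1)$-forms with $0\le r\le d$; its partial products are $\Theta_0=1$ and $\Theta_j=\eta_1\cdots\eta_j$. Following \cite{li}, we call it \emph{almost good} if
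\[
 \eta_j\in\overline{\Gamma_{\Theta_{j-1}}}\quad\text{and}\quad\Theta_j\ne0\qquad(1\le j\le r).
\]
The factor $\eta_j$ is \emph{interior} if it lies in $\Gamma_{\Theta_{j-1}}$, and is a \emph{boundary} factor otherwise. An almost-good prefix is \emph{good} if all factors are interior, and \emph{relatively good} if all factors after the first are interior. The same adjectives apply to the product $\Theta_r$.

A form is \emph{strongly positive} if it is a nonnegative combination of products of forms $\rho_u=\ii\,u\bar u$ with $u\in\Lambda^{1,0}$.

\begin{mainthm}[Strong positivity {\cite[Theorem~1]{li}}]\label{main:strong}
Almost-good products are strongly positive. If $\Theta$ is a good product of length $r$, then $\Theta-\eps\omega^r$ is strongly positive for some $\eps>0$.
\end{mainthm}

For $\Theta\ne0$ of weight $n$, let $M_\Theta=\Lambda^{*,*}/\Ann(\Theta)$, where $\Ann(\Theta)=\{\alpha:\Theta\alpha=0\}$. A real $(1,1)$-form $a$ \emph{polarizes} $M_\Theta$ if, whenever $p+q\le n$, the map $a^{n-p-q}\colon M_\Theta^{p,q}\to M_\Theta^{n-q,n-p}$ is bijective and $Q_{\Theta a^{n-p-q}}$ is positive definite on the kernel of $a^{n-p-q+1}$ in $M_\Theta^{p,q}$. The component of $\omega$ in the set of such $a$ is denoted by $\Pol_\Theta(\omega)$. The main result is the following.

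\begin{mainthm}[Cone comparison {\cite[Theorem~2]{li}}]\label{main:cone}
Let $\Theta$ be an almost-good product of weight $n$. Then $\Gamma_\Theta$ contains all positive forms, and
\[
 \Gamma_\Theta=\Pol_\Theta(\omega).
\]
Suppose further that $p,q\ge0$ and $p+q\le n$, that $C$ is a product of $n-p-q$ elements of $\Gamma_\Theta$, and that $\lambda\in\Gamma_\Theta$.
\begin{enumerate}
\item The map $C\colon M_\Theta^{p,q}\to M_\Theta^{n-q,n-p}$ is bijective.
\item The form $Q_{\Theta C}$ is positive definite on the kernel $N$ of $C\lambda$ in $M_\Theta^{p,q}$, and $M_\Theta^{p,q}=N\oplus\lambda M_\Theta^{p-1,q-1}$ is a $Q_{\Theta C}$-orthogonal decomposition.
\item If $\Theta$ is good, then $\Theta C\colon\Lambda^{p,q}\to\Lambda^{d-q,d-p}$ is bijective and $Q_{\Theta C}$ is positive definite on $P^{p,q}(\Theta C,\lambda)$.
\end{enumerate}
\end{mainthm}

The cone of $\Theta=\omega^{d-m}$ consists of the $m$-positive forms. For these, Xiao obtained the relations in bidegree $(1,1)$ \cite{xiao-index}, and in all bidegrees when the factors are semipositive \cite{xiao-mixed}. Zhang \cite{zhang} iterated G\aa rding's construction and extended both results to successive cones. The passage from such pointwise statements to compact K\"ahler manifolds is due to Dinh and Nguy\^en \cite{dn}, and is carried out for good prefixes in \cite[Section~7]{li}. Theorem~3 of \cite{li} concerns a different notion, weak $(m,l)$-positivity, and is not treated here.

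\subsection{Concavity and convexity}
The proof of Theorem~\ref{main:cone} in \cite{li} has two difficult parts. The first is an induction on the rank of $\eta_1$. As the rank drops, the pairings acquire radicals and their indices change, and a joint index estimate is needed to control them \cite[Sections~5.2--5.3]{li}. We add $\eps\omega$ to the first factor throughout the induction. Every product that occurs is then good, and only one index is ever involved. The inductive step becomes the concavity of a Schur complement, and the rank-one case becomes a limit as $\eps\to0$.

The second part treats boundary factors by perturbation, computing signs on a sequence of successive kernels \cite[Section~5.4]{li}. Both parts use the descent lemma of Cattani, Kaplan and Schmid \cite{cks,cattani}, and the second also uses the decomposition theorem of Amini, Huh and Larson \cite{ahl}. We replace the perturbation analysis by the inequality \eqref{eq:max}. It holds because two primitive representatives of a class modulo $\lambda$ differ by $\lambda$ times a primitive form of lower degree. No theory of Lefschetz modules is used, and Timorin's theorem is recovered rather than assumed.

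\subsection*{Organization}
Section~\ref{sec:prelim} collects the facts about hyperbolicity cones and Hermitian forms. Section~\ref{sec:strong} contains the rank deformation and the proof of Theorem~\ref{main:strong}. Theorem~\ref{main:cone} is proved in Section~\ref{sec:cone}.

\subsection*{Attribution}
The rank deformation and its application to strong positivity are Li's \cite[Section~5.1]{li}. Section~\ref{sec:strong} reproves them with only small shortcuts, and the lemmas of Section~\ref{sec:prelim} are standard or appear in \cite{zhang,li}. The block decomposition along a hyperplane is also from \cite{li}, as is the observation that the correction term has a sign when the first factor has large rank \cite[Lemma~5.7]{li}. Deducing hard Lefschetz from the Hodge--Riemann relations in lower weight is a familiar step, used by McMullen \cite{mcmullen} and Timorin \cite{timorin}. Approximation by primitive classes for nearby polarizations goes back at least to de Cataldo and Migliorini \cite{dcm}. The contributions of this note are the perturbed rank induction in Section~\ref{sec:good} and the convexity argument in Section~\ref{sec:boundary}.

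\subsection*{AI disclosure}
This note was written by an AI system.

\section{Preliminaries on sequential positivity}\label{sec:prelim}

By \emph{exterior duality} we mean that the product $\Lambda^{a,b}\times\Lambda^{d-a,d-b}\to\Lambda^{d,d}$ is a perfect pairing. Spaces with a negative index are zero. On a hyperplane $W=\ker u$ we normalize top-degree coefficients by $*_W(\xi|_W)=*(\rho_u\xi)$. This differs from the normalization given by $\omega|_W$ by a positive constant.

\subsection{Hyperbolicity and restriction}
A real homogeneous polynomial $P$ on a finite-dimensional real vector space $E$ is \emph{hyperbolic} with respect to $e$ if $P(e)>0$ and $z\mapsto P(x+ze)$ has only real roots for every $x\in E$.

\begin{theorem}[G\aa rding \cite{garding}; see also \cite{harvey-lawson}]\label{thm:garding}
Let $P$ have positive degree and be hyperbolic with respect to $e$. Let $\Gamma$ be the set of $x$ for which all roots of $z\mapsto P(x+ze)$ are negative. Then $\Gamma$ is an open convex cone, and it is the component of $\{P\ne0\}$ containing $e$. For $a\in\Gamma$, both $P$ and the directional derivative $D_aP$ are hyperbolic with respect to every point of $\Gamma$.
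\end{theorem}

The last assertion remains true for $a\in\overline\Gamma$, provided $D_aP\not\equiv0$. Indeed, for $\eps>0$ the polynomials $D_{a+\eps e}P$ have no zero in the connected open set $E+\ii\,\Gamma$. By Hurwitz's theorem neither does their limit $D_aP$. Being nonnegative on $\Gamma$, it is hyperbolic with respect to each point of $\Gamma$.

\begin{lemma}\label{lem:cones}
Let $\Theta$ be an almost-good product of weight $n$.
\begin{enumerate}
\item The polynomial $P_\Theta$ is hyperbolic with respect to $\omega$, and $\Gamma_\Theta$ contains all positive forms.
\item A real $(1,1)$-form $A$ lies in $\Gamma_\Theta$ if and only if $*(\Theta A^k\omega^{n-k})>0$ for $1\le k\le n$.
\item Suppose $n\ge1$, $\eta\in\overline{\Gamma_\Theta}$ and $\Theta\eta\ne0$. Then $P_{\Theta\eta}>0$ on $\Gamma_\Theta$, and $\Gamma_\Theta\subseteq\Gamma_{\Theta\eta}$. The condition $\Theta\eta\ne0$ is automatic for $\eta\in\Gamma_\Theta$.
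\end{enumerate}
\end{lemma}
\begin{proof}
For $\Theta=1$, the polynomial is a positive multiple of the determinant, and its cone is the set of positive forms. In general $D_\eta P_\Theta=nP_{\Theta\eta}$. This polynomial is nonzero when $\Theta\eta\ne0$, since $(n-1)$-th powers of real $(1,1)$-forms span $\Lambda^{n-1,n-1}$. So (a) and (c) follow by induction on the length from Theorem~\ref{thm:garding} and its extension. For (b), a real-rooted polynomial with positive leading coefficient has only negative roots exactly when all its coefficients are positive.
\end{proof}

By (a), the cones and the notions of goodness do not depend on the choice of $\omega$.

\begin{lemma}[Perturbation]\label{lem:perturb}
Let $(\eta_1,\dots,\eta_r)$ be almost good, with $\eta_{j+1},\dots,\eta_r$ interior, and let $\lambda\in\Gamma_{\Theta_r}$. For all small $\eps>0$, replacing $\eta_j$ by $\eta_j+\eps\omega$ gives an almost-good prefix whose factors from the $j$-th on are interior and whose cone contains $\lambda$.
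\end{lemma}
\begin{proof}
Convexity gives $\eta_j+\eps\omega\in\Gamma_{\Theta_{j-1}}$. The conditions on $\eta_{j+1},\dots,\eta_r,\lambda$, taken in this order, are the strict inequalities of Lemma~\ref{lem:cones}(b). They persist for small $\eps$.
\end{proof}

\begin{lemma}[Restriction]\label{lem:restrict}
Let $(\eta_1,\dots,\eta_r)$ be relatively good with $r\ge1$, and let $W=\ker u$ be a hyperplane.
\begin{enumerate}
\item Suppose $r\le d-1$ and $\eta_1|_W\ne0$. Then the restricted prefix is relatively good, and $*(\rho_u\Theta_rA^{d-r-1})>0$ for $A\in\Gamma_{\Theta_r}$. In particular, good prefixes of length at most $d-1$ restrict to good prefixes.
\item If $\eta_1=\rho_u$, then $(\eta_2|_W,\dots,\eta_r|_W)$ is good.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The restricted prefix is relatively good when $r=1$. Assume this for length $r$. Then $\rho_u\Theta_r\ne0$, and $\rho_u$ is a limit of positive forms. Lemma~\ref{lem:cones}(c) gives
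\[
 P_{\Theta_r|_W}(A|_W)=*(\rho_u\Theta_rA^{d-r-1})>0\qquad(A\in\Gamma_{\Theta_r}).
\]
Since $\Gamma_{\Theta_r}$ is connected and contains $\omega$, restriction maps it into $\Gamma_{\Theta_r|_W}$. Applied to the next factor, this continues the induction.

(b) The inequalities of Lemma~\ref{lem:cones}(b) for $\eta_j$ on $V$ are the inequalities for $\eta_j|_W$ on $W$.
\end{proof}

\subsection{Exterior quotients}
Let $\Omega$ have weight $p+q$, and let $\lambda$ be a real $(1,1)$-form. By exterior duality, $Q_\Omega$ is nondegenerate on $M_\Omega^{p,q}$, and $P^{p,q}(\Omega,\lambda)$ is the orthogonal complement of $\lambda\Lambda^{p-1,q-1}$. From \eqref{eq:Q} we have
\begin{equation}\label{eq:shift}
 Q_\Omega(\lambda\beta,\lambda\beta')=-Q_{\Omega\lambda^2}(\beta,\beta')
 \qquad(\beta,\beta'\in\Lambda^{p-1,q-1}).
\end{equation}
The \emph{primitive part} of $M_\Omega^{p,q}$ is the image of $P^{p,q}(\Omega,\lambda)$.

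\begin{lemma}[Lefschetz decomposition]\label{lem:decomp}
Suppose $\lambda^2$ is injective on $M_\Omega^{p-1,q-1}$. Then $M_\Omega^{p,q}$ is the orthogonal direct sum of its primitive part and $\lambda M_\Omega^{p-1,q-1}$, and $Q_\Omega$ is nondegenerate on both summands.
\end{lemma}
\begin{proof}
The hypothesis says that $Q_{\Omega\lambda^2}$ is nondegenerate on $M_\Omega^{p-1,q-1}$. By \eqref{eq:shift}, $\lambda M_\Omega^{p-1,q-1}$ is a nondegenerate subspace, so it splits off orthogonally.
\end{proof}

\section{Proof of the strong positivity theorem}\label{sec:strong}

\begin{lemma}[Rank deformation {\cite[Lemma~5.3]{li}}]\label{lem:deform}
Let $(H,\eta_2,\dots,\eta_r)$ be relatively good, where $H$ has rank $h\ge2$. There exist a nonzero covector $u$, a real $(1,1)$-form $R$ with $\rho_uR=0$, and real numbers $a_j$ such that
\begin{equation}\label{eq:family}
 (H+tR,\ \eta_2+ta_2\rho_u,\ \dots,\ \eta_r+ta_r\rho_u)
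\end{equation}
is relatively good for $|t|\le1$, and $H\pm R$ have rank $h-1$.
\end{lemma}

Since $\rho_uR=\rho_u^2=0$, the product of \eqref{eq:family} is affine in $t$ for any $H$ and any $a_j$. More precisely, it equals
\begin{equation}\label{eq:affine}
 H\Psi+t(R\Psi+\rho_uE),\qquad\Psi=\eta_2\cdots\eta_r,
\end{equation}
where $E$ is a real form independent of $t$.

\begin{proof}
Write $H=\rho_u+\rho_v+H'$, where $H'$ is semipositive of rank $h-2$, and put $R=\ii(u\bar v+v\bar u)$. Then
\[
 H+tR=(1-t^2)\rho_u+\rho_{v+tu}+H'
\]
is nonzero and semipositive for $|t|\le1$, and has rank $h-1$ at $t=\pm1$.

Suppose $a_2,\dots,a_{j-1}$ have been chosen, and let $\Theta_{j-1}(t)$ be the product of the first $j-1$ entries of \eqref{eq:family}. With $m=d-j+1$, consider
\[
 f_t(z)=*\bigl(\Theta_{j-1}(t)\,(\eta_j+ta_j\rho_u+z\omega)^m\bigr).
\]
Its constant term is affine in $t$. The slope is $c+ma_j*(\rho_u\Theta_{j-1}\eta_j^{m-1})$, with $c$ independent of $a_j$. As $H$ does not vanish on $\ker u$, Lemma~\ref{lem:restrict}(a) shows that the coefficient of $a_j$ is positive. Choose $a_j$ to make the slope zero.

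For $|t|\le1$, the polynomial $f_t$ now has positive leading coefficient, real roots, and a fixed nonzero constant term. Its roots are negative at $t=0$ and cannot cross zero. Hence the $j$-th entry of \eqref{eq:family} is interior for all $|t|\le1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:strong}]
We first treat a relatively good product $H\Psi$, by induction on $d$ and then on the rank of $H$. Length at most one is trivial. If $H=\rho_u$, then $\Psi|_{\ker u}$ is good by Lemma~\ref{lem:restrict}(b), hence strongly positive. Extend the covectors of a decomposition to $V$ and multiply by $\rho_u$; this gives a decomposition of $\rho_u\Psi$. If $H$ has larger rank, then by \eqref{eq:affine} $H\Psi$ is the average of the products of \eqref{eq:family} at $t=\pm1$, and the induction on the rank applies.

The strongly positive cone is closed, since its base is the convex hull of the compact set of products $\rho_{u_1}\cdots\rho_{u_r}$ with orthonormal $u_i$. By Lemma~\ref{lem:perturb}, an almost-good product with $b\ge1$ boundary factors is a limit of products with $b-1$. Induction on $b$ proves the first assertion.

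For the second, use induction on $r$. If the prefix is good, then so is $(\eta_1,\dots,\eta_{r-1},\eta_r-\delta\omega)$ for small $\delta>0$, and
\[
 \Theta_r-\delta\eps\,\omega^r=\Theta_{r-1}(\eta_r-\delta\omega)+\delta\omega\,(\Theta_{r-1}-\eps\omega^{r-1}).\qedhere
\]
\end{proof}

\section{Proof of the cone comparison theorem}\label{sec:cone}

\subsection{Good prefixes}\label{sec:good}

\begin{proposition}\label{prop:good}
Let $\Omega$ be a good product of weight $p+q$. On $\Lambda^{p,q}$, the form $Q_\Omega$ is nondegenerate and has the same inertia as $Q_{\omega^{d-p-q}}$. It is positive definite on $P^{p,q}(\Omega,\lambda)$ for every $\lambda\in\Gamma_\Omega$.
\end{proposition}
\begin{proof}
In a given dimension, the first assertion for all bidegrees implies the second. If $pq=0$, this is because the classical form is positive definite. Otherwise $\Omega\lambda^2$ is also good. By Lemma~\ref{lem:decomp} and \eqref{eq:shift}, the inertia on the primitive space is that of $Q_\Omega$ minus that of $-Q_{\Omega\lambda^2}$. It is therefore the same as in the classical case.

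We prove the first assertion by induction on $d$. Let $r=d-p-q$. The case $r=0$ is trivial, and for $r=d$ the form $\Omega$ is a positive volume form. So assume $1\le r\le d-1$.

\smallskip
\emph{Reduction along a hyperplane.}
Let $W=\ker u$ be any hyperplane. Choose a complementary line, so that $\Lambda_W=\Lambda^{*,*}W^*$ becomes a subalgebra of $\Lambda^{*,*}$. Then
\[
 \Lambda^{p,q}=\Lambda_W^{p,q}\oplus U\oplus J,\qquad
 U=u\Lambda_W^{p-1,q}\oplus\bar u\Lambda_W^{p,q-1},\qquad
 J=\rho_u\Lambda_W^{p-1,q-1}.
\]
By Lemma~\ref{lem:restrict}(a), $F=\Omega|_W$ is a good product of weight $p+q-1$ on $W$. Let $B$ be the restriction of $Q_\Omega$ to $U$. A direct computation from \eqref{eq:Q} gives
\begin{equation}\label{eq:B}
 B(u\gamma_1+\bar u\gamma_2,\ u\gamma_1'+\bar u\gamma_2')=Q_F(\gamma_1,\gamma_1')+Q_F(\gamma_2,\gamma_2').
\end{equation}
By induction, $B$ is nondegenerate and its inertia depends only on $d,p,q$.

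The space $J$ is orthogonal to $U\oplus J$. For $\alpha\in\Lambda_W^{p,q}$ and $\beta\in\Lambda_W^{p-1,q-1}$, the pairing $Q_\Omega(\alpha,\rho_u\beta)$ is a fixed nonzero multiple of $*_W(F\alpha\bar\beta)$. If $J\ne0$, then $F\omega|_W$ is good of weight $p+q-2$, so $F$ is injective on $\Lambda_W^{p-1,q-1}$ by induction. Thus $J$ is isotropic, it meets the radical of $Q_\Omega$ trivially, and
\[
 J^\perp=A\oplus U\oplus J,\qquad A=\{\alpha\in\Lambda_W^{p,q}:F\alpha=0\}.
\]
Consequently $Q_\Omega$ is the orthogonal sum of $\dim J$ hyperbolic planes, the form $B$, and the Schur complement
\[
 S_\Omega(\alpha)=Q_\Omega(\alpha)-B(\pi\alpha)\qquad(\alpha\in A).
\]
Here $\pi\alpha\in U$ is determined by $B(\pi\alpha,\cdot)=Q_\Omega(\alpha,\cdot)$ on $U$.

Let $c$ be $\dim J$ plus the negative index of $B$; it depends only on $d,p,q$. Call a good product $\Omega$ of weight $p+q$ \emph{regular} if $Q_\Omega$ is nondegenerate on $\Lambda^{p,q}$ with negative index $c$. We have shown that
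\begin{equation}\label{eq:test}
 \Omega\text{ is regular}\iff S_\Omega\text{ is positive definite},
\end{equation}
and we may test this on any hyperplane we like. It suffices to prove that every good product of weight $p+q$ is regular, since $\omega^r$ is one of them.

\smallskip
\emph{Concavity.}
Let $\Omega=H\Psi$ be good, with first factor $H$. Let $\Delta=R\Psi+\rho_uE$, where $R$ and $E$ are real and $R|_W=0$. We claim that \emph{if $\Omega\pm\Delta$ are regular good products, then $\Omega$ is regular}.

The forms that vanish on $W$ make up the ideal $I=(u,\bar u)$. We have $\rho_u\in I^2$ and $I^3=0$. Since $\Delta\in I$, the three products $\Omega$ and $\Omega\pm\Delta$ have the same $F$, $A$ and $B$. Fix $\alpha\in A$, and define $\gamma=u\gamma_1+\bar u\gamma_2\in U$ by $B(\gamma,\cdot)=Q_\Delta(\alpha,\cdot)$ on $U$. Replacing $\Omega$ by $\Omega\pm\Delta$ replaces $\pi\alpha$ by $\pi\alpha\pm\gamma$. Hence
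\begin{equation}\label{eq:concave}
 S_\Omega(\alpha)=\tfrac12\bigl(S_{\Omega+\Delta}(\alpha)+S_{\Omega-\Delta}(\alpha)\bigr)+B(\gamma).
\end{equation}
Put $H_0=H|_W$, and let $\beta\in u\Lambda_W^{p-2,q-1}\oplus\bar u\Lambda_W^{p-1,q-2}$. The form $\Psi H_0\alpha$ restricts to $F\alpha=0$ on $W$, so it lies in $I$. Therefore
\[
 \Delta\,\alpha\,H_0\bar\beta=R\,(\Psi H_0\alpha)\,\bar\beta+\rho_u\,(EH_0\alpha)\,\bar\beta\in I^3=0,
\]
that is, $B(\gamma,H_0\beta)=0$. By \eqref{eq:B}, $\gamma_1$ and $\gamma_2$ are primitive for $(F,H_0)$. Since $H_0$ is positive, the induction hypothesis gives $B(\gamma)\ge0$. The claim follows from \eqref{eq:test} and \eqref{eq:concave}.

\smallskip
\emph{Induction on the rank.}
Let $(H,\eta_2,\dots,\eta_r)$ be relatively good, and put $\Psi=\eta_2\cdots\eta_r$. By Lemma~\ref{lem:perturb}, $\Omega_\eps=(H+\eps\omega)\Psi$ is good for small $\eps>0$. We show by induction on the rank of $H$ that \emph{$\Omega_\eps$ is regular for all small $\eps>0$}.

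Suppose $H=\rho_u$, and test on $W=\ker u$. Here $F=\eps(\omega\Psi)|_W$, so $A=P^{p,q}(\Psi|_W,\omega|_W)$ does not depend on $\eps$. The form $Q_{\rho_u\Psi}$ vanishes when one argument lies in $U$. It follows that $B$ is proportional to $\eps$ and that $\pi$ is independent of $\eps$. Thus
\[
 S_{\Omega_\eps}=Q_{\Psi|_W}+O(\eps)\qquad\text{on }A.
\]
By Lemma~\ref{lem:restrict}(b), $\Psi|_W$ is a good product of weight $p+q$ on $W$. So $Q_{\Psi|_W}$ is positive definite on $A$ by the induction on $d$, and $\Omega_\eps$ is regular for small $\eps$.

If $H$ has larger rank, take the family \eqref{eq:family} and add $\eps\omega$ to its first entry. By \eqref{eq:affine}, the product is $\Omega_\eps+t\Delta$, where $\Delta=R\Psi+\rho_uE$ for some real $E$, and $R$ vanishes on $\ker u$. For small $\eps$, the products at $t=\pm1$ are good, and they are regular by the induction on the rank. The concavity claim shows that $\Omega_\eps$ is regular.

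Finally, let $\Omega=H\Psi$ be good. The positive form $\omega$ was arbitrary, so we may take $\omega=H$. Then $(1+\eps)\Omega$ is regular, and so is $\Omega$.
\end{proof}

\subsection{Boundary factors}\label{sec:boundary}

\begin{proposition}\label{prop:boundary}
Let $\Omega$ be an almost-good product of weight $n$, and let $\lambda\in\Gamma_\Omega$.
\begin{enumerate}
\item For $p+q<n$, multiplication by $\lambda$ is injective on $M_\Omega^{p,q}$.
\item For $p+q=n$, the space $M_\Omega^{p,q}$ is the orthogonal direct sum of its primitive part and $\lambda M_\Omega^{p-1,q-1}$, and $Q_\Omega$ is positive definite on the primitive part.
\end{enumerate}
\end{proposition}
\begin{proof}
We use induction on $n$. For $n=0$ the statement is that $*\Omega>0$, which is Lemma~\ref{lem:cones}(a). Let $n\ge1$.

(a) Suppose $\alpha\in\Lambda^{p,q}$ and $\Omega\lambda\alpha=0$. Take any $\beta\in\Lambda^{n-1-p-q,0}$. For every $\mu\in\Gamma_\Omega$, the product $\Omega\mu$ is almost good of weight $n-1$, its cone contains $\lambda$, and $\alpha\beta$ is primitive for $(\Omega\mu,\lambda)$. By induction, $Q_{\Omega\mu}(\alpha\beta)\ge0$, with equality only if $\Omega\mu\alpha\beta=0$. This function of $\mu$ is linear and vanishes at the point $\lambda$ of the open set $\Gamma_\Omega$, so it vanishes identically. Hence $\Omega\alpha\beta\mu=0$ for all $\mu\in\Gamma_\Omega$, and by linearity for all $\mu\in\Lambda^{1,1}$. Multiples of the forms $\beta\mu$ span $\Lambda^{n-p,n-q}$, so $\Omega\alpha=0$ by exterior duality.

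(b) By (a) for $\Omega$ and $\Omega\lambda$, Lemma~\ref{lem:decomp} applies. It gives the decomposition, and nondegeneracy on the primitive part. It remains to show that
\[
 Q_\Omega(\alpha)\ge0\qquad\text{for }\alpha\in P^{p,q}(\Omega,\lambda).
\]
We use a second induction, on the number $b$ of boundary factors. The case $b=0$ is Proposition~\ref{prop:good}.

Let $\eta_j$ be the last boundary factor, and let $\Phi$ be the product of all the other factors. Put
\[
 \mu_t=\eta_j+t\eps\omega,\qquad\Omega_t=\Phi\mu_t\qquad(0\le t\le1).
\]
By Lemma~\ref{lem:perturb}, we can fix $\eps>0$ so that, for $0<t\le1$, the product $\Omega_t$ is almost good with $b-1$ boundary factors and $\lambda\in\Gamma_{\Omega_t}$. Using the decomposition of $M_{\Omega_t}^{p,q}$, choose
\[
 \alpha_t\in\alpha+\lambda\Lambda^{p-1,q-1}\qquad\text{with}\qquad\Omega_t\lambda\alpha_t=0,
\]
taking $\alpha_0=\alpha$. No continuity in $t$ is required. We claim that
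\begin{equation}\label{eq:max}
 Q_{\Omega_s}(\alpha_t)\le Q_{\Omega_s}(\alpha_s)\qquad(0\le s\le1,\ 0<t\le1).
\end{equation}
If $pq=0$, then $\alpha_t=\alpha_s$. Otherwise write $\alpha_t-\alpha_s=\lambda\delta$. Since $\Omega_s\mu_t=\Omega_t\mu_s$,
\[
 \Omega_s\lambda^2\mu_t\,\delta=\mu_s\,(\Omega_t\lambda\alpha_t)-\mu_t\,(\Omega_s\lambda\alpha_s)=0.
\]
So $\delta$ is primitive for $(\Omega_s\lambda^2,\mu_t)$. The product $\Omega_s\lambda^2$ is almost good of weight $n-2$, and $\mu_t\in\Gamma_{\Theta_{j-1}}\subseteq\Gamma_{\Omega_s\lambda^2}$ by Lemma~\ref{lem:cones}(c). The induction on $n$ gives $Q_{\Omega_s\lambda^2}(\delta)\ge0$. As $\alpha_s$ is $Q_{\Omega_s}$-orthogonal to $\lambda\delta$, equation \eqref{eq:shift} yields
\[
 Q_{\Omega_s}(\alpha_t)=Q_{\Omega_s}(\alpha_s)-Q_{\Omega_s\lambda^2}(\delta),
\]
which proves \eqref{eq:max}.

Now $\Omega_t=(1-t)\Omega+t\Omega_1$. For $t>0$, the induction on $b$ and the cases $s=0,1$ of \eqref{eq:max} give
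\[
 0\le Q_{\Omega_t}(\alpha_t)=(1-t)Q_\Omega(\alpha_t)+tQ_{\Omega_1}(\alpha_t)
 \le(1-t)Q_\Omega(\alpha)+tQ_{\Omega_1}(\alpha_1).
\]
Letting $t\to0$, we obtain $Q_\Omega(\alpha)\ge0$.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{main:cone}]
By Lemma~\ref{lem:cones}, $\Gamma_\Theta$ contains the positive forms, and the factors of $C$ can be appended to the prefix one at a time as interior factors. Thus $\Theta C$ is an almost-good product of weight $p+q$ whose cone contains $\lambda$, and it is good if $\Theta$ is. Part (c) follows from Proposition~\ref{prop:good} and exterior duality.

Applying Proposition~\ref{prop:boundary}(a) once for each factor of $C$, we find that
\[
 \Ann(\Theta C)=\Ann(\Theta)\qquad\text{in total degrees at most }p+q.
\]
So $C$ is injective on $M_\Theta^{p,q}$. The pairing $*(\Theta\alpha\bar\beta)$ between $M_\Theta^{p,q}$ and $M_\Theta^{n-q,n-p}$ is perfect, so these spaces have the same dimension. This proves (a). The same equality identifies $M_\Theta$ with $M_{\Theta C}$ in bidegrees $(p,q)$ and $(p-1,q-1)$, so (b) is Proposition~\ref{prop:boundary}(b) for $\Theta C$.

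Taking $C=\lambda^{n-p-q}$ shows that every $\lambda\in\Gamma_\Theta$ polarizes $M_\Theta$. Since $\Gamma_\Theta$ is connected and contains $\omega$, it lies in $\Pol_\Theta(\omega)$. Conversely, the condition in bidegree $(0,0)$ says that $P_\Theta>0$ on the connected set $\Pol_\Theta(\omega)$, which therefore lies in $\Gamma_\Theta$.
\end{proof}

\end{document}
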